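# Commitment and Oblivious Transfer in the Bounded Storage Model with Errors: Exact Threshold and Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-party cryptography in the bounded storage model with errors. Alice observes an $n$-bit string of min-entropy $\alpha n$, Bob observes it with up to $\delta n$ adversarial errors, and Bob can store at most $\gamma n$ bits. The known protocols for commitment and oblivious transfer tolerate different amounts of noise, and Dowsley, Lacerda and Nascimento conjectured that this difference is inherent. We disprove the conjecture: each task is possible if and only if $h(\delta)<\alpha-\gamma$, where $h$ is the binary entropy. The whole range is attained in polynomial time with about $\sqrt n$ bits of honest storage, and commitment needs no message from Bob. We also show that the commitment capacity is $[\alpha-\gamma-h(\delta)]^+$, and that the oblivious transfer capacity against malicious parties has the same value whenever $\gamma\ge\alpha/2$.

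## I. Introduction

In Maurer's bounded storage model [1], a long random string is broadcast, and security rests only on the adversary's inability to store all of it. Key agreement [2], oblivious transfer (OT) [3], [4] and commitment [5] are all possible in this model.

However, these protocols require the honest parties to receive identical strings. Ding [6] and Dodis and Smith [7] removed this requirement for key expansion. Dowsley, Lacerda and Nascimento [8] gave the first commitment and OT protocols that tolerate a fraction $\delta$ of adversarial errors. Their commitment works for $2h(\delta)<\alpha-\gamma$ if Bob sends one message, and for $h(\delta)<\alpha-\gamma$ with more interaction. Their OT works for $h(2\delta)<\alpha-\gamma$ with inefficient decoding, and in a smaller range with efficient decoding. To our knowledge these are the best known results. Three questions are left open in [8]:

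1. Is commitment impossible when $h(\delta)\ge\alpha-\gamma$?
2. How much noise can non-interactive commitment tolerate?
3. Is there a noise level at which only one of commitment and OT is possible? It is conjectured in [8] that there is.

In this paper we answer all three questions. Non-interactive commitment, general commitment and OT have the same threshold, $h(\delta)=\alpha-\gamma$. We also determine the optimal rate of commitment, and that of OT when $\gamma\ge\alpha/2$.

In our commitment, Bob does not test whether the opened string is close to his own, since many strings pass such a test. Instead, Alice's message and Bob's noisy string define a single decoded string, and Bob checks the opening against a few secret pieces of it. In our capacity-achieving OT, Bob stores secret linear functions of the source, so that one syndrome corrects all of them. He then proves that he knows one of Alice's two keys, which forces the remaining entropy into the other key.

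The converse uses a source whose errors make Bob's string compressible. We combine it with the classical observation that a party can resample its private data consistently with the transcript (see, e.g., [9], [10]).

**Notation.** Logarithms are binary, $[x]^+=\max(x,0)$, $[n]=\{1,\dots,n\}$ and $\sigma=\lceil\log^2n\rceil$. The restriction of $x$ to a set $A$ is $x_A$, and its marginal probability under a distribution $\mu$ is $\mu(x_A)$. Closeness of distributions refers to statistical distance. *Negligible* means $n^{-\omega(1)}$, uniformly over sources and cheating strategies. Throughout, $n$ is sufficiently large.

## II. System Model and Main Results

Fix $0<\gamma<\alpha\le1$ and $0\le\delta<1/2$. A *source* is any pair $(X,Y)$ of random $n$-bit strings such that $\max_x\Pr[X=x]\le2^{-\alpha n}$ and $X,Y$ always differ in at most $\delta n$ positions. The adversary chooses its distribution. The source is independent of the honest parties' coins.

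In the transmission phase, Alice observes $X$, Bob observes $Y$, and each stores a function of that observation and of private coins. Honest Bob stores at most $\gamma n-2$ bits. The parties then communicate over a noiseless channel.

A cheating Alice knows both $X$ and $Y$ and has unlimited storage. A cheating Bob sees both strings during transmission, but keeps only a string $Z$ of $\lfloor\gamma n\rfloor$ bits, besides his coins. Cheaters are computationally unbounded and may deviate arbitrarily.

**Definition 1.** In a *commitment* to $v\in\{0,1\}^\ell$, the parties run a commit phase, and Alice later sends an opening that Bob accepts or rejects. It has error $\varepsilon$ if the following hold for every source.

- *Correctness:* an honest opening is accepted with probability at least $1-\varepsilon$.
- *Hiding:* a cheating Bob's views of the commit phase for any two values of $v$ are $\varepsilon$-close.
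- *Binding:* a cheating Alice produces two acceptable openings with different values with probability at most $\varepsilon$.

It is *non-interactive* if Bob sends nothing.

**Definition 2.** In an *OT*, Alice has $s_0,s_1\in\{0,1\}^\ell$ and Bob has $c\in\{0,1\}$. It has error $\varepsilon$ if the following hold for every source.

- *Correctness:* honest Bob obtains $s_c$ with probability at least $1-\varepsilon$.
- *Privacy for Bob:* a cheating Alice's views for $c=0$ and $c=1$ are $\varepsilon$-close.
- *Privacy for Alice:* for every cheating Bob, some simulator that requests only one of $s_0,s_1$ produces his view to within $\varepsilon$, for all $s_0,s_1$.

The capacities $C_{\rm com}$ and $C_{\rm OT}$ are the suprema of the rates $\ell/n$ achievable with negligible error.

**Theorem 1.** *Let $\Delta=\alpha-\gamma-h(\delta)$.*

*(a) If $\Delta\le0$, every commitment or OT with $\ell\ge1$ has error at least $1/(32n^4)$. If $\Delta<0$, the error is at least $1/8$.*

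*(b) If $0<R<\Delta$, there are polynomial-time protocols with negligible error and $\ell=\lfloor Rk\rfloor$ for:*

- *non-interactive commitment, for any $\sqrt n\le k\le n$, where Alice stores $O(k)$ bits and Bob stores $O(n\log^4n/k)$ bits;*
- *OT, for any $\sigma\le k=o(n)$, where each party stores $O(\sqrt{kn}\log n)$ bits.*

*(c) The capacities satisfy*
$$C_{\rm com}=[\Delta]^+,\qquad C_{\rm OT}\le[\Delta]^+,$$
*and $C_{\rm OT}=[\Delta]^+$ whenever $\gamma\ge\alpha/2$.*

Table I compares the theorem with [8].

| Task | Known from [8] | Theorem 1 |
|---|---|---|
| Commitment, at most one message from Bob | $2h(\delta)<\alpha-\gamma$ (4.2%) | $h(\delta)<\alpha-\gamma$ (11.0%), no message |
| OT | $h(2\delta)<\alpha-\gamma$ (5.5%), inefficient | $h(\delta)<\alpha-\gamma$ (11.0%), efficient |
| Impossibility | open | $h(\delta)\ge\alpha-\gamma$ |

*Table I. Noise ranges. The percentages are the limiting values of $\delta$ when $\alpha-\gamma=1/2$.*

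## III. Proof of Achievability

Assume $0<R<\Delta$. We first state four known tools.

**Lemma 1 (Sampling [11], [12]).** *Fix $\rho,\tau>0$. Let $\mu$ be a distribution on $\{0,1\}^N$, $n/2\le N\le n$, of min-entropy at least $\rho N$. Let $\mathcal A$ be a random set of $k\ge\sigma$ positions. Suppose that for every constant $\theta>0$ and every $f:[N]\to[0,1]$, the averages of $f$ over $\mathcal A$ and over $[N]$ differ by more than $\theta$ with negligible probability. If $x\sim\mu$ is independent of $\mathcal A$, then $\mu(x_{\mathcal A})\le2^{-(\rho-\tau)k}$ except with negligible probability.*

In [12] the conclusion is closeness to a distribution of high min-entropy. Our form follows because a distribution that is $\varepsilon$-close to having min-entropy $\kappa$ puts mass at most $2\varepsilon$ on points of probability above $2^{1-\kappa}$.

For an event $\mathcal E$, define
$$\mathrm{Guess}(W|V;\mathcal E)=\sum_v\max_w\Pr[W=w,V=v,\mathcal E].$$
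Adjoining to $V$ a variable with at most $2^\lambda$ possible values on $\mathcal E$ multiplies this by at most $2^\lambda$.

**Lemma 2 (Leftover hashing; see [13]).** *Let $g$ be an independent universal hash function with $\ell$ output bits. Replacing $g(W)$ by a uniform string on the event $\mathcal E$ changes the law of $(g,V,g(W))$ by at most $\sqrt{2^\ell\,\mathrm{Guess}(W|V;\mathcal E)}$.*

**Lemma 3 (Sketches; see [13], [14]).** *Fix $0<\delta'<1/2$ and $\tau>0$. There are seeded polynomial-time maps $\mathrm{Sk}$ and $\mathrm{Dec}$ such that $\mathrm{Sk}(x)$ has at most $(h(\delta')+\tau)k$ bits for $x\in\{0,1\}^k$. For all fixed $x,y$ at distance at most $\delta'k$, we have $\mathrm{Dec}(y,\mathrm{Sk}(x))=x$ except with probability $2^{-\Omega(k)}$ over the seed.*

A short proof is included in Appendix A.

**Lemma 4 (Interactive hashing [15], [16]).** *There is a polynomial-time protocol in which Bob inputs $w\in\{0,1\}^\lambda$ and both parties obtain distinct strings $w_0,w_1$, with $w=w_d$ for some $d$. It has the following properties.*

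1. *If both parties are honest, $w_{1-d}$ is uniform over the strings other than $w$.*
2. *If $w$ is uniform and independent of a cheating Alice's earlier view, then $d$ is uniform and independent of her final view.*
3. *For every fixed set $\mathcal B$ and every cheating Bob, $\Pr[w_0,w_1\in\mathcal B]\le c_0|\mathcal B|/2^\lambda$, where $c_0$ is an absolute constant.*

We also use two simple observations. First, we fix a cheating Bob's coins when analyzing him. If a variable $V$ has at most $2^\lambda$ values, then except with probability $2^{-\tau n}$ over $V$,
$$\max_x\Pr[X=x\mid V]\le2^{-\alpha n+\lambda+\tau n}.\tag{1}$$

Second, both OT protocols end with Alice masking her inputs with two pads, and nothing earlier depends on her inputs. For her privacy it suffices to find an index $J$ such that pad $J$ is nearly uniform given $J$, the other pad and Bob's earlier view. The index may depend on the source. The simulator runs the whole experiment itself, requests the input masked by the other pad, and replaces the remaining masked input by a uniform string.

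In Sections III-A and III-B, we fix $\tau>0$ so small that $\delta'=\delta+2\tau<1/2$ and
$$\alpha-\gamma-h(\delta')-12\tau>R.\tag{2}$$

### A. Non-interactive commitment

Bob must store entire blocks of Alice's sample without knowing her coins. The blocks must also be random enough to spread out the errors. We meet both needs with an expander, in the spirit of [17].

Let $q=\lfloor\sqrt{n/\sigma}\rfloor$ and $p=q^2$. Identify the first $N=\sigma p=n-o(n)$ positions with $[\sigma]\times[p]$. The Margulis–Gabber–Galil expander consists of eight permutations of $[p]$, and its nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8$ [18, Section 8]. Taking all products of a suitable constant length gives a constant-size multiset $\Pi$ of permutations. Its averaging operator
$$(Pf)(u)=\mathbb E_{\pi\in\Pi}f(\pi(u))$$
satisfies $\|Pf\|_2\le\tau^2\|f\|_2$ for every $f$ of mean zero.

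After changing $k$ by $o(k)$, which the slack in (2) allows, assume $k=a\sigma$ with $a\le p$.

**Phase 1 (transmission).** Alice chooses independent uniform $\pi_1,\dots,\pi_\sigma\in\Pi$. These partition the $N$ positions into blocks
$$D_u=\{(i,\pi_i(u)):i\in[\sigma]\},\qquad u\in[p].$$
She chooses a uniform $a$-subset $A\subseteq[p]$ and stores $W=(X_{D_u})_{u\in A}$.

Bob draws $\lceil\sigma p/a\rceil$ independent uniform samples $u\in[p]$. For each, he stores $Y$ at all positions $(i,\pi(u))$ with $i\in[\sigma]$ and $\pi\in\Pi$. He therefore holds $Y_{D_u}$ whichever permutations Alice chose. The storage bounds of Theorem 1(b) follow.

**Phase 2 (commit).** Alice sends:

- $A$ and $\pi_1,\dots,\pi_\sigma$;
- a seed and the sketches $\mathrm{Sk}(W_u)$ for $u\in A$;
- the syndrome of $W$ for a length-$a$ Reed–Solomon code over $\mathbb F_{2^\sigma}$ with $\lceil6\tau a\rceil$ check symbols;
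- a universal hash function $g$ and the string $v\oplus g(W)$.

Bob rejects malformed messages. Define
$$\widehat W_u=\mathrm{Dec}(Y_{D_u},\text{ the sketch received for }u),\qquad u\in A.$$
He can compute $\widehat W_u$ for each of his samples in $A$.

**Phase 3 (open).** Alice sends $v$ and $W$. Bob accepts if they agree with the syndrome and the masked value, and at most $2\tau\sigma$ of his samples $u\in A$ satisfy $W_u\ne\widehat W_u$.

*Correctness.* Fix $X,Y$, and let $f(u)$ be the fraction of errors among the positions $(i,u)$, $i\in[\sigma]$. The mean of $f$ is at most $\delta+\tau/2$, and the variance of $Pf$ is at most $\tau^4/4$. Call $u$ *noisy* if $(Pf)(u)>\delta+\tau$. By Chebyshev's inequality, at most $\tau^2p$ indices are noisy. Hence $A$ contains at most $\tau a$ noisy indices, except with negligible probability.

The error fraction in $D_u$ is an average of $\sigma$ independent bits and has mean $(Pf)(u)$. By Hoeffding's inequality, Lemma 3 and a union bound, $\widehat W_u=W_u$ for every non-noisy $u\in A$, except with probability $p\,2^{-\Omega(\sigma)}$.

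The number of mismatches seen by Bob is then binomial with mean at most $\tau(\sigma+1)$. It exceeds $2\tau\sigma$ with negligible probability.

*Binding.* Even if Alice cheats, $\widehat W$ is determined by $Y$ and her commit message. Bob's samples are independent of her whole view, since he sends nothing.

Two openings with different values that pass the deterministic checks contain distinct strings with the same syndrome. These differ in more than $6\tau a$ blocks, so one of them differs from $\widehat W$ in more than $3\tau a$ blocks. Its number of mismatches is binomial with mean at least $3\tau\sigma$. It is therefore accepted with probability $2^{-\Omega(\sigma)}$.

*Hiding.* By (1), except with negligible probability, the first $N$ bits of $X$ have min-entropy at least $(\alpha-\gamma-2\tau)N$ given $Z$. For each choice of permutations, Alice samples $a$ of the $p$ equal-sized blocks without replacement. Hoeffding's inequality thus verifies the hypothesis of Lemma 1. For an event $\mathcal E$ with negligible complement,
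$$\mathrm{Guess}(W\mid Z,A,\pi_1,\dots,\pi_\sigma;\mathcal E)\le2^{-(\alpha-\gamma-3\tau)k}.$$
The sketches and the syndrome have at most $(h(\delta')+8\tau)k$ bits together. By (2), the guessing probability after revealing them is at most $2^{-(R+\tau)k}$. By Lemma 2, $g(W)$ is negligibly close to uniform given the rest of Bob's view.

This proves the first half of (b). Taking $k=n$ gives $C_{\rm com}\ge\Delta$.

### B. Efficient oblivious transfer

We follow the outline of [3], [4], [8], using the sketches of Lemma 3. Subtracting the lengths of both sketches from the entropy would require $2h(\delta)<\alpha-\gamma$. We avoid this loss by showing that one sample stays unpredictable even when all of Alice's other stored bits are revealed.

Let $a=\lceil\sqrt{2kn}\rceil$, so that $k=o(a)$ and $a=o(n)$. Encode the $k$-subsets of an $a$-set by strings of $\lceil\log\binom ak\rceil+k$ bits, reading a string as an integer modulo $\binom ak$. A uniform encoding of a uniform subset is $2^{-k}$-close to uniform. A uniform string gives each subset at most twice its uniform probability.

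**Phase 1 (transmission).** Alice and Bob choose independent uniform $a$-subsets $A,B\subseteq[n]$ and store $X_A$ and $Y_B$.

**Phase 2 (selection).** Alice announces $A$. Bob picks a uniform $k$-subset $C$ of $A\cap B$. If $|A\cap B|<k$, he silently picks it from $A$ instead. He inputs a uniform encoding of $C$ to interactive hashing, which yields subsets $C_0,C_1$ with $C=C_d$. Alice aborts if $|C_0\cap C_1|>\tau k$.

**Phase 3 (transfer).** Bob sends $e=c\oplus d$. Alice sends a seed, the sketches of $X_{C_0}$ and $X_{C_1}$, independent universal hash functions $g_0,g_1$, and
$$s_{j\oplus e}\oplus g_j(X_{C_j}),\qquad j=0,1.$$
Bob decodes $X_{C_d}$ and obtains $s_c$.

*Correctness.* The intersection $A\cap B$ has expected size at least $2k$. The set $C$ is uniform and independent of the source. By Lemma 4, $C_{1-d}$ is nearly uniform given $C$, and two independent uniform $k$-subsets of $A$ have expected overlap $k^2/a=o(k)$. Hypergeometric tail bounds and Lemma 3 give failure probability $2^{-\Omega(k)}$.

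*Privacy for Bob.* For every announced $a$-set $A$, symmetry makes $C$ uniform among its $k$-subsets, independently of Alice's view. By Lemma 4, $d$ masks $c$ up to negligible error.

*Privacy for Alice.* Let $\mu$ be the law of $X$ given $Z$. Call a $k$-subset $C\subseteq A$ *good for $x$* if
$$\mu(x_C\mid x_{A\setminus C})\le2^{-(\alpha-\gamma-3\tau)k}.\tag{3}$$

A uniform $C$ is good for $X$ except with negligible probability. To see this, choose $D=A\setminus C$ first, and then choose $C$ uniformly outside $D$. Since $|D|=o(n)$, (1) shows that the bits outside $D$ have min-entropy at least $(\alpha-\gamma-2\tau)n$ given $(Z,X_D)$, except with negligible probability. Lemma 1 now gives (3).

Thus the set of strings encoding subsets that are not good for $X$ has negligible expected density. Given $(Z,A)$, the interactive hashing transcript is independent of $X$. Apply Lemma 4 for each fixed $(Z,A,X)$ and average. The event $\mathcal E$ that $C_0$ or $C_1$ is good for $X$ then has negligible complement.

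On $\mathcal E$, let $J$ be the first good index. Let $V$ consist of $Z$, the transcript through $e$, the index $J$ and $X_{A\setminus C_J}$. Summing (3) over the two values of $J$ gives
$$\mathrm{Guess}(X_{C_J}\mid V;\mathcal E)\le2\cdot2^{-(\alpha-\gamma-3\tau)k}.$$
Now reveal $X_{C_0\cap C_1}$ and the sketch of $X_{C_J}$. Unless Alice has aborted, these have at most $(h(\delta')+2\tau)k$ bits. The revealed data determine $X_{C_{1-J}}$, so its sketch and pad cost nothing more. By (2) and Lemma 2, pad $J$ is negligibly close to uniform. This completes (b).

### C. Oblivious transfer at capacity for $\gamma\ge\alpha/2$

After error correction, a cheating Bob may lack only $\Delta n$ bits about $X$. This is too little for two independent pads of length close to $\Delta n$, so we force him to know one of them. The test adapts the interactive hashing test of [19], [20] to a source with no product structure.

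Choose $R<R'<\Delta$ and put $\tau=(\Delta-R')/3$. Let $m$ be the power of two in $[\sqrt n,2\sqrt n)$, and let
$$r=\lfloor R'n/m\rfloor,\qquad t=\lceil n^{1/8}\rceil.$$

**Lemma 5 (Linear extractors [21], [22]).** *There are linear maps $G_w:\mathbb F_2^n\to\mathbb F_2^r$, indexed by strings $w$ of length polylogarithmic in $n$, with the following property. If $w$ is uniform and $W$ is independent with min-entropy at least $\tau n$, then $(w,G_w(W))$ is $2^{-\sigma}$-close to uniform.*

The next lemma describes what a successful test implies. Let $\mu$ be a distribution on a finite set, and let $F$ map that set to $(\{0,1\}^r)^m$. Call $x$ *predictable on* $T\in[m]^t$ if some $I\subseteq[t]$ with $|I|\ge t-\sigma$ satisfies
$$\mu\{x':F(x')_{T_i}=F(x)_{T_i}\text{ for all }i\in I\}\ge2^{-\sigma}.$$
Call $x$ *known for $F$* if it is predictable on at least a $2^{-\sigma}$ fraction of all $T$.

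**Lemma 6.** *Uniformly in $\mu$ and $F$, the map $F$ takes at most $2^{o(n)}$ values on the points known for $F$.*

The proof is in Appendix B.

We also need a syndrome map with a short description, which we obtain by Newman's argument [23]. Fix an error vector of weight at most $\delta n$. A uniform binary matrix with $\lceil h(\delta)n\rceil+\sigma$ rows confuses it with another such vector with probability at most $2^{-\sigma}$. By Hoeffding's inequality and a union bound, there is a list of $n2^{2\sigma}$ matrices such that each error vector is confused by at most a $2^{1-\sigma}$ fraction of the list. Fix this list publicly.

**Phase 1 (transmission).** Alice stores $X$. Bob chooses a uniform matrix $H$ from the list and independent uniform seeds $w_1,\dots,w_m$. He stores $HY$ and all $G_{w_i}(Y)$. Including his coins, this takes at most $(h(\delta)+R')n+o(n)$ bits. It fits in his memory because $h(\delta)+R'<\alpha-\gamma\le\gamma$.

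**Phase 2 (correction).** Bob announces $H$, and Alice returns $HX$. Bob finds the first vector $E$ of weight at most $\delta n$ with $HE=HX\oplus HY$, taking $E=0$ if none exists. By linearity he obtains every $G_{w_i}(\widehat X)$, where $\widehat X=Y\oplus E$.

**Phase 3 (selection).** For $i=1,\dots,m$ in turn, the parties run interactive hashing on $w_i$. They obtain $w_{i,0},w_{i,1}$, with $w_i=w_{i,d_i}$. Bob chooses a uniform bit $b$ and a uniform tuple $T\in[m]^t$, and sends
$$e_i=d_i\oplus b\oplus\mathbf 1[i\text{ occurs in }T],\qquad i\in[m].$$
Define two keys, each with $m$ entries, by
$$F_j(x)_i=G_{w_{i,j\oplus e_i}}(x),\qquad j=0,1.$$
Bob knows $F_b(\widehat X)_i$ for $i$ outside $T$, and $F_{1-b}(\widehat X)_i$ for $i$ in $T$.

**Phase 4 (test).** The parties run interactive hashing on $T$. Bob sends one bit that labels the outputs $T^0,T^1$ so that $T^{1-b}=T$. Let $O$ be the set of indices occurring in both tuples.

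For $j=0,1$, Bob announces $F_j(\widehat X)_i$ for every $i$ in $T^j$ outside $O$. He also sends $e=c\oplus b$. Alice aborts if any announced entry differs from $F_j(X)_i$, or if more than $\sigma$ coordinates of either tuple lie in $O$.

**Phase 5 (transfer).** Let $K_j$ be $F_j(X)$ with all entries indexed by $T^0$ or $T^1$ set to zero. Alice sends independent universal hash functions $g_0,g_1$ with $\lfloor Rn\rfloor$ output bits, and the strings $s_{j\oplus e}\oplus g_j(K_j)$.

*Correctness.* We have $\widehat X=X$ except with probability $2^{1-\sigma}$. The overlap condition fails with probability at most $2(t^2/m)^\sigma+m^{-t}$, which is negligible. Otherwise Bob passes the test, knows $K_b$ and obtains $s_c$.

*Privacy for Bob.* A cheating Alice can compute $\widehat X$ from $Y$, $H$ and her own message. The entries Bob announces are therefore functions of her view, even if she sent a false syndrome.

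By Lemma 4, the bits $d_i$ are independent and uniform given her view, so the $e_i$ reveal nothing about $(b,T)$. The same lemma then shows that the labeling bit in Phase 4 is independent of $b$. Hence $e$ reveals nothing about $c$.

*Privacy for Alice.* Condition on $Z$ and Alice's message $HX$, and let $\mu$ be the resulting law of $X$. By (1), except with negligible probability,
$$\max_x\mu(x)\le2^{-(\Delta-2\tau)n}=2^{-(R'+\tau)n}.\tag{4}$$
Given this conditioning, the rest of the transcript before Alice's verdict is independent of $X$. We proceed in three steps.

*Step 1: the two keys together have high entropy.* Before the $i$th run of Phase 3, partition the strings $x$ by their images under all maps selected so far. Suppose a class has mass above $2^{-m(r-1)}$. By (4), its conditional distribution has min-entropy at least $\tau n$.

For $x$ in this class, call a seed $w$ *bad* if the conditional probability of the value $G_w(x)$ exceeds $2^{1-r}$. By Lemma 5, the density of bad seeds, averaged over $x$ in the class, is at most $2^{1-\sigma}$. By Lemma 4, both new seeds are bad for $X$ with probability at most $c_02^{1-\sigma}$.

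Otherwise the mass of the class containing $X$ is multiplied by at most $2^{1-r}$. A union bound over the $m$ runs shows that, except with negligible probability,
$$\mu\{x:F_0(x)=F_0(X),\ F_1(x)=F_1(X)\}\le2^{-m(r-1)}.\tag{5}$$

*Step 2: passing the test requires one key to be known.* Fix the transcript through Phase 3, and hence $F_0,F_1$. Suppose $x$ is known for neither map. The tuples on which it is predictable for at least one map have density at most $2^{1-\sigma}$. By Lemma 4, except with probability $c_02^{1-\sigma}$, there is a $j$ such that $x$ is not predictable for $F_j$ on $T^j$.

Next fix the transcript through Bob's announcement, and suppose the overlap condition holds. For each $j$, consider the strings that match his announced entries of $F_j$. If one of them is not predictable for $F_j$ on $T^j$, their total mass is below $2^{-\sigma}$. Therefore
$$\Pr[\text{Bob passes and }X\text{ is known for neither map}]\le(2c_0+2)2^{-\sigma}.\tag{6}$$

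*Step 3: the other key gives a secret pad.* Let $\mathcal E$ be the event that (5) holds and $X$ is known for some $F_j$. On $\mathcal E$, take the first such $j$ and put $J=1-j$.

Let $V$ consist of Bob's view before the verdict, the index $J$, the key $F_{1-J}(X)$, and the entries of both keys at the indices in $T^0$ and $T^1$. Given the view, the rest of $V$ has at most $2\cdot2^{o(n)}\cdot2^{4tr}=2^{o(n)}$ values on $\mathcal E$, by Lemma 6. Since $V$ and $K_J$ determine both keys, (5) gives
$$\mathrm{Guess}(K_J\mid V;\mathcal E)\le2^{-m(r-1)+o(n)}=2^{-R'n+o(n)}.$$
The variable $V$ also determines the verdict and $K_{1-J}$. By Lemma 2, on $\mathcal E$ we may replace pad $J$ by a uniform string at negligible cost. By (5) and (6), the probability that $\mathcal E$ fails and Alice reaches Phase 5 is negligible.

This proves privacy for Alice. Hence $C_{\rm OT}\ge\Delta$ when $\gamma\ge\alpha/2$.

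## IV. Proof of Converse for Theorem 1

We first present two lemmas. The first chooses the errors so that Bob's string has few possible values.

**Lemma 7.** *There is a source for which $Y$ takes values in a set $\mathcal Y$ with*
$$|\mathcal Y|\le n^4\,2^{[\alpha-h(\delta)]^+n}.$$

*Proof.* A Hamming ball of radius $\lfloor\delta n\rfloor$ has volume $V_n\ge2^{h(\delta)n}/(en(n+1))$. Choose $N_0=\lceil n2^n/V_n\rceil$ random centers. Each point is uncovered with probability at most $e^{-n}$, so some choice covers the cube.

Assign every point to a center that covers it, and keep the $\lceil2^{(\alpha-1)n}N_0\rceil$ largest classes. Their union has at least $2^{\alpha n}$ points. Let $X$ be uniform on this union and let $Y$ be its center. The number of centers kept is at most $1+2n2^{\alpha n}/V_n$, which gives the bound. ∎

Consider a protocol with error $\varepsilon$, run honestly with uniform inputs for Alice. Her *secret* $S$ is $v$ for commitment and $(s_0,s_1)$ for OT. Let $M$ be the transcript of the commit phase, or of the OT with $c=0$.

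**Lemma 8.** *Some randomized rule recovers $S$ from $(Y,M)$ with probability at least $1-3\varepsilon$.*

*Proof.* Given $Y$, Alice's data (her input, $X$ and her coins) are independent of Bob's coins. The event that a particular transcript occurs is the intersection of a condition on her data and a condition on his coins. The independence therefore persists given $(Y,M)$.

For commitment, sample a fresh copy of Alice's data from their conditional law given $(Y,M)$, and output the value $v'$ it contains. This copy has the same joint law with Bob's view as the original. Its opening is thus accepted with probability at least $1-\varepsilon$, as is the original opening. A cheating Alice knows $Y$ and can produce both. Binding gives $\Pr[v'\ne v]\le3\varepsilon$.

For OT, let rule $j$ sample Bob's coins from their conditional law given $(Y,M)$ in an execution with $c=j$, and compute his output. In that execution it returns $s_j$ with probability at least $1-\varepsilon$. By privacy for Bob, the laws of $(s_0,s_1,Y,M)$ for the two choices are $\varepsilon$-close. So when $c=0$, rule 1 returns $s_1$ with probability at least $1-2\varepsilon$. Applying both rules proves the lemma. ∎

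We now prove the converse, using the source of Lemma 7. Suppose that, on an event of probability $\beta$ independent of the honest execution, a cheating Bob retains both his honest memory and a list of at most $L\le2^\ell$ candidates that includes $Y$.

On that event he runs the protocol honestly and applies Lemma 8 to every candidate. He outputs the resulting list $\Lambda$ of at most $L$ guesses for $S$. Otherwise he stops and outputs nothing. Define
$$\Phi=\mathbf 1[\text{a list is output}]\left(\mathbf 1[S\in\Lambda]-L2^{-\ell}\right).$$
Then $\mathbb E\Phi\ge\beta(1-3\varepsilon-L2^{-\ell})$.

Replace his view by the view of a commitment to a fixed value, or by the simulated OT view. Then $\ell$ bits of $S$ remain uniform, so the expectation of $\Phi$ is at most zero. Since $\Phi$ ranges over an interval of length one,
$$\beta\left(1-3\varepsilon-L2^{-\ell}\right)\le\varepsilon.\tag{7}$$

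### A. Converse for $\Delta\le0$

Bob chooses a uniform subset of $\mathcal Y$ of size $\min(|\mathcal Y|,2^{\lfloor\gamma n\rfloor}-1)$. He stores the index of $Y$ if it lies in this subset, and a failure symbol otherwise. Thus $L=1$.

By Lemma 7, $\beta\ge1/(4n^4)$, and $\beta=1$ if $\Delta<0$. For $\ell\ge1$, (7) gives $\varepsilon\ge\beta/8$. This proves (a).

**Remark 1.** Part (a) remains true if a cheating Alice is also limited to $\gamma n$ bits. In Lemma 8 she needs only $Y$, because she can resample $X$ after the transmission. She can retain $Y$ with probability $\beta$ just as Bob does. This replaces $3\varepsilon$ by $3\varepsilon/\beta$ in (7), which still gives $\varepsilon\ge\beta/8$.

### B. Converse for $\Delta>0$

Put $L=\lceil|\mathcal Y|/2^{\gamma n-2}\rceil\le5n^42^{\Delta n}$. For each value of his coins, honest Bob's memory partitions $\mathcal Y$ into at most $2^{\gamma n-2}$ classes. Split each class into as few cells of size at most $L$ as possible. The number of cells is at most
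$$2^{\gamma n-2}+|\mathcal Y|/L\le2^{\gamma n-1}.$$
A cheating Bob can therefore store the cell containing $Y$. It gives him his honest memory and a list of at most $L$ candidates, so $\beta=1$.

If $\varepsilon<1/4$, then either $2^\ell<L$ or (7) applies. In both cases $2^\ell\le L/(1-4\varepsilon)$, and so
$$\ell\le\Delta n+\log\frac{5n^4}{1-4\varepsilon}.$$
This bounds both capacities by $\Delta$ and completes the proof of Theorem 1. ∎

## V. Conclusion

We showed that commitment and OT in the bounded storage model with errors are possible exactly when $h(\delta)<\alpha-\gamma$. Interaction improves neither the noise tolerance nor the rate of commitment. When $\gamma\ge\alpha/2$, the two tasks also have the same capacity.

Two problems remain. For $\gamma<\alpha/2$ we have determined the OT threshold but not the OT capacity. Also, unlike the protocols of Theorem 1(b), our capacity-achieving OT uses inefficient syndrome decoding.

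## Appendix A: Proof of Lemma 3

Forney's concatenated codes [24] give binary linear codes of length $k$ and redundancy at most $(h(\delta')+\tau/2)k$. In polynomial time, they recover an i.i.d. Bernoulli$(\delta')$ error vector from its syndrome, except with probability $2^{-\Omega(k)}$.

The seed contains a uniform permutation $\pi$, a universal hash function with $\lfloor\tau k/2\rfloor$ output bits, and all of the decoder's coins. The sketch consists of the syndrome of $\pi(x)$ and the hash of $x$.

For each integer $0\le w\le\delta'k$, the decoder adds i.i.d. noise to $\pi(y)$, chosen so that its sum with Bernoulli$(w/k)$ noise would be Bernoulli$(\delta')$. It decodes the syndrome difference and obtains a candidate for $x$. It outputs the first candidate with the correct hash, or zero if there is none.

Suppose $x\oplus y$ has weight $w$. Then $\pi(x\oplus y)$ is distributed as an i.i.d. Bernoulli$(w/k)$ vector conditioned on having weight $w$. That event has probability at least $1/(k+1)$, so the trial for this $w$ fails with probability at most $(k+1)2^{-\Omega(k)}$. Some wrong candidate passes the hash check with probability at most $(k+1)2^{-\lfloor\tau k/2\rfloor}$. ∎

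## Appendix B: Proof of Lemma 6

For a fixed tuple $T$, there are at most $(t+1)^\sigma$ choices of $I$. For each, at most $2^\sigma$ patterns of values have mass at least $2^{-\sigma}$. So there are at most $Q=(t+1)^\sigma2^\sigma$ possible witnesses of predictability on $T$.

Put $\nu=1/\log n$ and $N_1=2^{\sigma+1}Q$. Suppose there are $N_1$ known points whose images under $F$ differ pairwise in more than $\nu m$ entries. For uniform $T$, the expected number of them that are predictable on $T$ is at least $2^{-\sigma}N_1=2Q$.

Any two of their images agree on at least $t-\sigma$ coordinates of $T$ with probability at most
$$\xi=(t+1)^\sigma(1-\nu)^{t-\sigma}=2^{-\Omega(n^{1/8}/\log n)}.$$
If no pair does, distinct predictable points have distinct witnesses, so at most $Q$ of them are predictable. The expected number is therefore at most $Q+N_1^3\xi$. Since $N_1=2^{O(\log^3n)}$, this is less than $2Q$, a contradiction.

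Hence a maximal family of known points with these pairwise distances has fewer than $N_1$ members. The image of every known point is within $\nu m$ entries of the image of some member. The number of such images is at most
$$N_1\cdot2^m\cdot2^{\nu mr}=2^{o(n)}.\qquad∎$$
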